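\documentclass[12pt,reqno]{amsart}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\newcommand{\di}{\mathop{}\!\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Log-convex Gel'fand problems]{A short proof of Type II bifurcation\\ for super-exponential Gel'fand problems\\ in dimensions $N\ge 10$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumagai and Miyamoto recently proved that the bifurcation curve of $\Delta u+\lambda f(u)=0$ in the unit ball of $\R^{10}$ is monotone when $f(u)=\exp((u+1)^p)$, $p>1$, or $f$ is an iterated exponential.
We give a short and elementary proof.
A log-convex function lies above each of its tangent exponentials, and this fact gives the bound $\lambda f'(u)<2(N-2)/|x|^2$ for every classical solution when $N\ge 10$.
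The monotonicity of the curve and the existence of a stable singular solution both follow from this bound.
The proof treats all $N\ge 10$ at once and applies to every log-convex $f\in C^1$ with $f'>0$.
\end{abstract}

\maketitle

\section{\bf Introduction and main theorems}
This paper concerns the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
\Delta u+\lambda f(u)=0 & \text{in}\ B,\\
u=0 & \text{on}\ \partial B,\\
u>0 & \text{in}\ B
\end{cases}
\end{equation}
in the unit ball $B$ of $\R^N$, $N\ge 3$, with $\lambda>0$ and a positive increasing function $f\in C^1[0,\infty)$.
Classical solutions are radial \cite{GNN79}, and we regard them as functions of $r=|x|$.
For each $\alpha>0$ there is exactly one solution $(\lambda(\alpha),u_\alpha)$ with $u_\alpha(0)=\alpha$; see Subsection~\ref{SScurve}.
A \emph{singular solution} is a radial function $u^*\in C^2(0,1]$ that satisfies \eqref{P} away from the origin and tends to $\infty$ as $r\to 0$.
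We use the terminology of \cite{KM26} for the shape of the bifurcation diagram:
\begin{itemize}
\item {\bf Type I}: As $\alpha\to\infty$, $\lambda(\alpha)$ tends to some $\lambda^*\in(0,\infty)$ and oscillates around it. At $\lambda=\lambda^*$ there are infinitely many classical solutions and a singular solution.
\item {\bf Type II}: $\lambda(\alpha)$ increases strictly to some $\lambda^*\in(0,\infty)$, so that each $\lambda\in(0,\lambda^*)$ carries exactly one classical solution. At $\lambda=\lambda^*$ there is a singular solution.
\end{itemize}
For $f(u)=e^u$, Type I occurs when $3\le N\le 9$ and Type II occurs when $N\ge 10$.
This is due to Gel'fand \cite{G63} for $N=3$ and to Joseph--Lundgren \cite{JL72} in general.
Brezis--V\'azquez \cite{BV97} explained the case $N\ge 10$ through the stability of the singular solution, that is,
\begin{equation}\label{stab}
\int_B\left(|\nabla\varphi|^2-\lambda^*f'(u^*)\varphi^2\right)\di x\ge 0
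\quad\text{for all}\ \varphi\in C_0^1(B).
\end{equation}
For $(\lambda^*,u^*)=(2(N-2),-2\log r)$ this is a consequence of Hardy's inequality, because
\begin{equation}\label{ten}
2(N-2)\le\frac{(N-2)^2}{4}\quad\text{for}\ N\ge 10.
\end{equation}

No explicit singular solution is available for the super-exponential functions
\begin{equation}\label{models}
f(u)=\exp((u+1)^p)\ \ (p>1),\qquad
f(u)=\underbrace{\exp(\cdots\exp(u)\cdots)}_{n\ge 2\ \text{times}}.
\end{equation}
Nonlinearities of these two kinds were studied by Kikuchi--Wei \cite{KW18} and Ghergu--Goubet \cite{GG20}.
In low dimensions they are covered by the following result.
The oscillation is due to Miyamoto \cite[Corollary~1.3~(i)]{M18}, and the convergence of $\lambda(\alpha)$ to Miyamoto--Naito \cite[Theorem~1.1]{MN23}.
\begin{proposition}\label{low}
Let $3\le N\le 9$, and let $f\in C^2[0,\infty)$ be positive. If
\begin{equation}\label{q}
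\int_0^\infty\frac{\di s}{f(s)}<\infty\qquad\text{and}\qquad
\lim_{u\to\infty}\frac{f'(u)^2}{f(u)f''(u)}=1,
\end{equation}
then \eqref{P} has a Type I diagram.
\end{proposition}
For $N\ge 11$, Miyamoto--Naito \cite{MN24} proved that the functions \eqref{models} give Type II diagrams.
Their criterion does not reach $N=10$, where \eqref{ten} is an equality.
In that dimension \eqref{q} does not decide the type: Kumagai \cite{K25} found that $e^u(u+1)^\gamma$ with $\gamma>1/12$ gives a Type I diagram.
The case $N=10$ of \eqref{models} was settled by Kumagai--Miyamoto, whose main result \cite[Theorem~1.4]{KM26} is the following.
\begin{theorem}\label{T1}
Let $f$ be one of the functions \eqref{models}.
Then \eqref{P} has a Type II diagram for $N=10$.
More completely, just as for $f(u)=e^u$, the diagram is of Type I for $3\le N\le 9$ and of Type II for all $N\ge 10$.
\end{theorem}
In \cite[Corollary~3.7]{KM26} they obtain the same conclusion for $f=e^g$ whenever $g\in C^3[0,\infty)$ and
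\begin{equation}\label{g}
g'>0,\qquad g''>0,\qquad (g')^2-g''\ge 0,\qquad 2(g'')^2-g'g'''>0
\quad\text{on}\ [0,\infty).
\end{equation}

Our purpose is to give a simpler proof of Theorem~\ref{T1}.
It shows that the last two inequalities in \eqref{g} are not needed for Type II bifurcation.
We assume only that
\begin{equation}\label{f}
f\in C^1[0,\infty),\qquad f>0,\qquad f'>0,\qquad \log f\ \text{is convex}.
\end{equation}
\begin{theorem}\label{T2}
Let $N\ge 10$ and assume \eqref{f}.
Then \eqref{P} has a Type II diagram.
As $\alpha\to\infty$, $u_\alpha$ increases to a singular solution $u^*\in H_0^1(B)$ for $\lambda=\lambda^*$, and $u^*$ is stable in the sense of \eqref{stab}.
\end{theorem}
Theorem~\ref{T2} contains the whole range $N\ge 10$ of Theorem~\ref{T1}.
For $3\le N\le 9$ we quote Proposition~\ref{low}, as is done in \cite{KM26}.

\bigskip
Let us compare the two proofs.
In \cite{KM26} a singular subsolution is built in generalized Emden variables from an implicitly defined function.
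Its differential inequality is checked by estimates involving $f'''$, its behavior at the origin is analyzed, and a separation criterion from \cite{MN24} is then applied.
The singular solution is taken from \cite{MN23}.

We estimate the classical solutions directly.
Fix a solution $u$ and a radius $R$, and put $a=u(R)$ and $k=f'(a)/f(a)$.
The graph of $\log f$ lies above its tangent line at $a$, that is,
\begin{equation}\label{tangent}
f(s)\ge f(a)e^{k(s-a)}\quad\text{for}\ s\ge 0.
\end{equation}
Hence $w=k(u-a)$ satisfies $-\Delta w\ge\lambda f'(a)e^w$ for $r<R$ and vanishes at $r=R$.
So $w$ is a supersolution of the \emph{classical} Gel'fand problem on the ball of radius $R$, and comparison with $2\log(R/r)$ forces $\lambda f'(a)R^2<2(N-2)$.
By \eqref{ten}, the potential $\lambda f'(u)$ is then below the Hardy potential, and the solutions are ordered.
Apart from radial symmetry and basic ODE theory, the proof of Type II bifurcation uses only calculus.

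Several ingredients are known.
For $f(u)=e^u$ the comparison is a pointwise form of the argument of \cite{BV97}.
Monotonicity of the curve is deduced from a Hardy-type bound on $f'$ in \cite{M18,MN24,KM26}, and our Lemma~\ref{MP} is the standard Sturm comparison with $r^{-(N-2)/2}$, a function that plays the same role in \cite[Lemma~2.4]{KM26}.
The normalization $k(u-a)$ is familiar from blow-up analysis \cite{D13,KW18}, where one lets $a\to\infty$.
Restricting a solution to a smaller ball and subtracting its boundary value is a device used in \cite[Section~4]{K25}.
The step that we have not found in earlier work is the use of \eqref{tangent} at every level $a$ of the solution.

\bigskip
Section~2 contains the parametrization of the solutions and the maximum principle.
Theorem~\ref{T2} is proved in Section~3.
Section~4 deduces Theorem~\ref{T1} and gives further examples.

\section{\bf Preliminaries}
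For a function of $r$ we write $\Delta z=z''+\frac{N-1}{r}z'$.
Under \eqref{f}, both $f$ and $f'/f$ are positive and nondecreasing.
Therefore
\begin{equation}\label{kappa}
f\ \text{is convex}\qquad\text{and}\qquad f'\ge\kappa f,\quad\text{where}\ \kappa=\frac{f'(0)}{f(0)}>0.
\end{equation}

\subsection{The solution curve}\label{SScurve}
We recall the usual shooting argument.
Extend $f$ by $f(s)=f(0)e^{\kappa s}$ for $s<0$.
For $\alpha>0$ the initial value problem
$$
\Delta v+f(v)=0,\qquad v(0)=\alpha,\qquad v'(0)=0
$$
has a unique solution $v(r,\alpha)$, which depends continuously on $\alpha$.
As long as $v\ge 0$,
$$
-v'(r)=r^{1-N}\int_0^rs^{N-1}f(v(s))\di s\ge\frac{f(0)r}{N}.
$$
Thus $v$ has a first zero $r_0(\alpha)$, and $r_0(\alpha)^2\le 2N\alpha/f(0)$.
This zero is simple, so $r_0$ is continuous.
By radial symmetry \cite{GNN79} and scaling, the classical solutions of \eqref{P} are exactly
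$$
\lambda(\alpha)=r_0(\alpha)^2,\qquad u_\alpha(r)=v(r_0(\alpha)r,\alpha)\qquad(\alpha>0).
$$
In particular, $\lambda(\alpha)$ is continuous and tends to $0$ as $\alpha\to 0$.

\subsection{A maximum principle}
\begin{lemma}\label{MP}
Let $N\ge 10$ and $R>0$.
Let $z\in C^2(0,R]$ satisfy $z(R)=0$ and $z(r)=O(|\log r|)$ as $r\to 0$.
If
\begin{equation}\label{MPE}
-\Delta z<\frac{2(N-2)}{r^2}z\quad\text{at every point where}\ z>0,
\end{equation}
then $z\le 0$ on $(0,R]$.
\end{lemma}
\begin{proof}
Put $m=\frac{N-2}{2}$ and $y(t)=r^mz(r)$, where $t=-\log r$.
Then $y(-\log R)=0$, $y(t)\to 0$ as $t\to\infty$, and
$$
y''(t)=r^m\left(r^2\Delta z+m^2z\right).
$$
By \eqref{MPE} and \eqref{ten}, $y''>0$ wherever $y>0$.
So $y$ has no positive maximum, and hence $y\le 0$.
\end{proof}

\section{\bf Type II bifurcation}
Throughout this section, $N\ge 10$ and $f$ satisfies \eqref{f}.
We apply Lemma~\ref{MP} twice: first to bound $f'(u)$, and then to order the solutions.
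\begin{lemma}\label{key}
Every classical solution $(\lambda,u)$ of \eqref{P} satisfies
\begin{equation}\label{bound}
\lambda f'(u(r))<\frac{2(N-2)}{r^2}\quad\text{for}\ 0<r\le 1.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\lambda f'(a)R^2\ge 2(N-2)$ for some $R\in(0,1]$, where $a=u(R)$.
Let $k=f'(a)/f(a)$ and
$$
z(r)=2\log\frac{R}{r}-k(u(r)-a)\quad\text{for}\ 0<r\le R.
$$
By \eqref{tangent},
$$
k\lambda f(u)\ge\lambda f'(a)e^{k(u-a)}=\lambda f'(a)\frac{R^2}{r^2}e^{-z}\ge\frac{2(N-2)}{r^2}e^{-z}.
$$
Consequently,
$$
-\Delta z=\frac{2(N-2)}{r^2}-k\lambda f(u)\le\frac{2(N-2)}{r^2}\left(1-e^{-z}\right).
$$
Since $1-e^{-z}<z$ for $z>0$, \eqref{MPE} holds.
Moreover, $z(R)=0$, and $z=-2\log r+O(1)$ because $u$ is bounded.
Lemma~\ref{MP} gives $z\le 0$, which is impossible since $z(r)\to\infty$ as $r\to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Monotonicity.}
Let $\alpha,\beta>0$ satisfy $\lambda(\alpha)\le\lambda(\beta)$, and put $z=u_\alpha-u_\beta$.
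Wherever $z>0$, the convexity of $f$ and \eqref{bound} give
$$
-\Delta z\le\lambda(\alpha)\left(f(u_\alpha)-f(u_\beta)\right)\le\lambda(\alpha)f'(u_\alpha)z<\frac{2(N-2)}{r^2}z.
$$
By Lemma~\ref{MP}, $u_\alpha\le u_\beta$, and letting $r\to 0$ we get $\alpha\le\beta$.
It follows that $\lambda(\alpha)$ is strictly increasing and that $u_\alpha$ is nondecreasing in $\alpha$.
Taking $r=1$ in \eqref{bound}, we find
$$
\lambda^*:=\lim_{\alpha\to\infty}\lambda(\alpha)\le\frac{2(N-2)}{f'(0)}<\infty.
$$
By Subsection~\ref{SScurve}, $\alpha\mapsto\lambda(\alpha)$ is a bijection from $(0,\infty)$ onto $(0,\lambda^*)$.
Hence \eqref{P} has exactly one classical solution for $0<\lambda<\lambda^*$, and none for $\lambda\ge\lambda^*$.

\emph{The singular solution.}
Each pair $(\lambda,u)=(\lambda(\alpha),u_\alpha)$ satisfies
\begin{equation}\label{int}
u(r)=\int_r^1s^{1-N}\int_0^s\tau^{N-1}\lambda f(u(\tau))\di\tau\di s,
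\qquad
\lambda f(u(r))\le\frac{2(N-2)}{\kappa r^2}
\end{equation}
for $0<r\le 1$.
The identity is the integrated form of \eqref{P}, and the inequality comes from \eqref{kappa} and \eqref{bound}.
Inserting the inequality into the identity and into its derivative, we obtain
\begin{equation}\label{log}
0\le u(r)\le\frac{2}{\kappa}\log\frac{1}{r},\qquad 0\le-u'(r)\le\frac{2}{\kappa r}.
\end{equation}
Thus $u^*=\lim_{\alpha\to\infty}u_\alpha$ is finite on $(0,1]$.
By monotone convergence, $(\lambda^*,u^*)$ satisfies \eqref{int}.
Therefore $u^*$ is continuous, hence of class $C^2$, on $(0,1]$, and it solves \eqref{P} with $\lambda=\lambda^*$ away from the origin.
Since $\liminf_{r\to 0}u^*(r)\ge u_\alpha(0)=\alpha$ for every $\alpha$, it is a singular solution.
So the diagram is of Type II.

Finally, $u^*$ satisfies \eqref{log}, which shows that $u^*\in H_0^1(B)$.
Letting $\alpha\to\infty$ in \eqref{bound} and using \eqref{ten}, we get $\lambda^*f'(u^*)\le\frac{(N-2)^2}{4r^2}$.
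Now \eqref{stab} follows from Hardy's inequality
$\frac{(N-2)^2}{4}\int_B\varphi^2|x|^{-2}\di x\le\int_B|\nabla\varphi|^2\di x$.
\end{proof}

\begin{remark}
The constant in \eqref{bound} is optimal, since $\lambda^*f'(u^*)=2(N-2)/r^2$ for $f(u)=e^u$.
Log-convexity cannot be weakened to convexity in Theorem~\ref{T2}, because the function $e^u(u+1)^\gamma$, $\gamma>1/12$, of \cite{K25} is convex and increasing.
\end{remark}

\section{\bf Examples}
\begin{proof}[Proof of Theorem~\ref{T1}]
We claim that, for each function in \eqref{models}, $g=\log f$ satisfies
\begin{equation}\label{ex}
g'>0\ \ \text{and}\ \ g''\ge 0\ \ \text{on}\ [0,\infty),\qquad
\lim_{u\to\infty}\frac{g''(u)}{g'(u)^2}=0.
\end{equation}
This is clear for $g(u)=(u+1)^p$, where $g''/(g')^2=\frac{p-1}{p}(u+1)^{-p}$, and for $g(u)=u$.
If $g$ satisfies \eqref{ex}, then $g(u)\to\infty$, and $G=e^g$ also satisfies \eqref{ex}, because
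$$
G'=g'e^g,\qquad \frac{G''}{(G')^2}=\left(1+\frac{g''}{(g')^2}\right)e^{-g}.
$$
The claim for iterated exponentials follows by induction.

The two inequalities in \eqref{ex} give \eqref{f}, so Theorem~\ref{T2} yields Type II for all $N\ge 10$.
Since $f(u)\ge f(0)e^{\kappa u}$ and $ff''/(f')^2=1+g''/(g')^2\to 1$, condition \eqref{q} holds as well.
Proposition~\ref{low} then yields Type I for $3\le N\le 9$.
\end{proof}

\begin{example}
Let $\phi\in C^1[0,\infty)$ be convex with $\phi'(0)>0$.
These properties pass from $\phi$ to $e^\phi$, so Theorem~\ref{T2} applies to
$$
f(u)=\underbrace{\exp(\cdots\exp(\phi(u))\cdots)}_{n\ge 1\ \text{times}}.
$$
This includes the choices $\phi(u)=(u+1)^p$, $1+(u+1)\log(u+1)$ and $(u+e)^p\log(u+e)$, $p\ge 1$, considered in \cite[Section~4]{KM26}.
\end{example}

\begin{example}
Theorem~\ref{T2} also applies outside the class \eqref{g}.
For $f(u)=\exp((u+\e)^p)$ with $p>1$ and small $\e>0$, the third inequality in \eqref{g} fails at $u=0$, while \eqref{f} holds.
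Next, let $f=e^g$, where $g'(0)=1$ and $g''\ge 0$ is continuous and integrable but does not tend to $0$ at infinity.
Then \eqref{f} holds, although the limit in \eqref{q} does not exist.
\end{example}

\begin{thebibliography}{99}

\bibitem{BV97}
H.~Brezis and J.~L.~V\'azquez,
\emph{Blow-up solutions of some nonlinear elliptic problems},
Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997), 443--469.

\bibitem{D13}
E.~N.~Dancer,
\emph{Some bifurcation results for rapidly growing nonlinearities},
Discrete Contin. Dyn. Syst. \textbf{33} (2013), 153--161.

\bibitem{G63}
I.~M.~Gel'fand,
\emph{Some problems in the theory of quasilinear equations},
Amer. Math. Soc. Transl. (2) \textbf{29} (1963), 295--381.

\bibitem{GG20}
M.~Ghergu and O.~Goubet,
\emph{Singular solutions of elliptic equations with iterated exponentials},
J. Geom. Anal. \textbf{30} (2020), 1755--1773.

\bibitem{GNN79}
B.~Gidas, W.-M.~Ni and L.~Nirenberg,
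\emph{Symmetry and related properties via the maximum principle},
Comm. Math. Phys. \textbf{68} (1979), 209--243.

\bibitem{JL72}
D.~D.~Joseph and T.~S.~Lundgren,
\emph{Quasilinear Dirichlet problems driven by positive sources},
Arch. Rational Mech. Anal. \textbf{49} (1972/73), 241--269.

\bibitem{KW18}
H.~Kikuchi and J.~Wei,
\emph{A bifurcation diagram of solutions to an elliptic equation with exponential nonlinearity in higher dimensions},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{148} (2018), 101--122.

\bibitem{K25}
K.~Kumagai,
\emph{Classification of bifurcation structure for semilinear elliptic equations in a ball},
arXiv:2507.06760.

\bibitem{KM26}
K.~Kumagai and Y.~Miyamoto,
\emph{Bifurcation diagram for super-exponential Gel'fand problems in the borderline dimension $N=10$},
arXiv:2605.30946.

\bibitem{M18}
Y.~Miyamoto,
\emph{A limit equation and bifurcation diagrams of semilinear elliptic equations with general supercritical growth},
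J. Differential Equations \textbf{264} (2018), 2684--2707.

\bibitem{MN23}
Y.~Miyamoto and Y.~Naito,
\emph{Singular solutions for semilinear elliptic equations with general supercritical growth},
Ann. Mat. Pura Appl. (4) \textbf{202} (2023), 341--366.

\bibitem{MN24}
Y.~Miyamoto and Y.~Naito,
\emph{A bifurcation diagram of solutions to semilinear elliptic equations with general supercritical growth},
J. Differential Equations \textbf{406} (2024), 318--337.

\end{thebibliography}
\end{document}
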